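# Binding of heavy fermions by two light atoms in two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thomas-Fermi calculations have suggested that two light fermions cannot bind a large number $N$ of heavy fermions by zero-range forces in two dimensions. We show that such $N+2$ clusters exist for arbitrarily large $N$. A variational argument for the exact Hamiltonian gives binding whenever the lowest cluster with one light atom has a sufficiently extended $s$-wave halo. A large-$N$ expansion then locates such halos in an infinite sequence of mass-ratio windows, $M/m\propto n^4$. The same mechanism points to a bound $7+2$ cluster just above the pentamer threshold.

## 1 Introduction

Whether two light fermions can hold $N$ heavy fermions in a single molecule depends on a delicate balance. The second light atom adds attraction, but it must stay orthogonal to the first one, and its small mass makes this expensive. With zero-range heavy-light forces the outcome depends only on $N$, the mass ratio $M/m$, and the dimension.

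Two-dimensional clusters with one light atom are well understood. The trimer, tetramer, and pentamer appear at $M/m=3.33$ [1], $3.38$, and $5.14$ [2], respectively. Givois, Tononi, and Petrov [3] treated large $N$ by mean-field theory with the Thomas-Fermi (TF) approximation for the heavy atoms. They found that the cluster saturates at $N_c=0.965(M/m)^{1/2}$, where it takes the shape of the Townes soliton [4]. In one dimension the same theory predicts that such clusters bind into chains [5].

Givois and Petrov [6] solved the two-dimensional TF equations with two light atoms numerically and always found separate droplets. They concluded that the $N+2$ cluster is unbound for sufficiently large $N$ and $M/m$. They left open the cases of finite $N$ and of $N_l>2$ light atoms. We know of no later work that settles them.

In this paper we show that the large-$N$ conclusion does not carry over from the TF equations to the zero-range model. Each time a new $s$-wave orbital becomes bound, the saturated cluster consists of a compact core and one very distant heavy atom. Two cores can share this atom at distances where their light fermions do not overlap. The resulting bond is too weak for the TF functional to resolve, but at these distances the Pauli repulsion is weaker still.

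Two ingredients come from earlier work. The halo character of a newly bound $s$-wave orbital was noted in Ref. [3]. Binding of two structureless particles by a third one in two dimensions is studied in Refs. [1,7]. Our contribution is to turn this three-body binding into a bound on the antisymmetric many-body problem, and to show that the required halos recur at arbitrarily large $N$.

The plan is as follows. Section 2 defines halo clusters, and Sec. 3 derives the variational bound. Section 4 finds the halos at large $N$. That step is an asymptotic derivation, based on the WKB method and the $1/N$ expansion, rather than a mathematical proof. Sections 5 and 6 give the consequences for two and for more light atoms, and Sec. 7 concludes.

## 2 Halo clusters

We set $\hbar=1$ and consider

$$
H=-\sum_{i=1}^{N}\frac{\nabla^2_{\mathbf x_i}}{2M}-\sum_{j=1}^{N_l}\frac{\nabla^2_{\mathbf y_j}}{2m},
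\tag{1}
$$

with the Bethe-Peierls condition that the wave function is proportional to $\ln(|\mathbf x_i-\mathbf y_j|/a)$ at each heavy-light contact. Multiplication by a smooth function preserves this condition. Let $E_{N+N_l}$ be the bottom of the spectrum in the center-of-mass frame, and let $E_*=\min_N E_{N+1}$.

To establish binding it is enough to find an $N$ with

$$
E_{N+2}<2E_*.
\tag{2}
$$

Indeed, let $N'\le N$ be the smallest number with $E_{N'+2}=E_{N+2}$. A breakup of the $N'+2$ system that separates the light atoms has energy at least $2E_*$. A breakup that keeps them together has energy at least $E_{(N'-1)+2}>E_{N'+2}$. The $N'+2$ cluster therefore lies below all its thresholds and is bound.

Consider a bound $N_0+1$ cluster, which we call the core, with wave function $\Phi$, energy $\mathcal E$, and mass $M_c=N_0M+m$. We make two assumptions, to be checked in Secs. 4 and 5.

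**(A)** The lowest state $\Psi$ with one light atom consists of the core and one more heavy atom. Its energy is

$$
E_*=\mathcal E-\varepsilon,\qquad \varepsilon=\frac{q^2}{2\mu},\qquad \mu=\frac{MM_c}{M+M_c}.
$$

**(B)** The additional atom forms an $s$-wave halo, with $x\equiv qr_0\ll1$.

Here $r_0$ is the length beyond which $\Phi$ and all closed channels of $\Psi$ decay exponentially. A channel lying $\Delta$ above the core decays at the rate $\sqrt{2\mu(\Delta+\varepsilon)}$, so $r_0$ is fixed by the size and the excitation gap of the core.

When one heavy atom is at a distance $r\gg r_0$ from the center of mass of the rest, only the core channel survives. Assumption (B) then means that

$$
\Psi\simeq\frac{\pm\Phi\,\psi(r)}{\sqrt{N_0+1}},\qquad \psi(r)=\frac{q}{\sqrt\pi}K_0(qr),
\tag{3}
$$

and that the region $r<L$ has probability $O[q^2L^2\ln^2(qL)]$ for $r_0\lesssim L\ll1/q$.

If the core carries angular momentum, its time-reversed partner adds a higher partial wave to Eq. (3). Its relative size is $O(r_0^2/r^2)$, and we allow for it below. Powers of $N_0$ and $M/m$ in the error estimates are absorbed by enlarging $r_0$.

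## 3 Variational approach

We first treat two cores as point particles sharing one atom. Let $\mathbf r_1$ and $\mathbf r_2$ point from the cores to the atom, and let $\mathbf R=\mathbf r_2-\mathbf r_1$. The kinetic energy is

$$
H_0=-\frac{\nabla_1^2+\nabla_2^2}{2\mu}-\frac{\nabla_1\cdot\nabla_2}{M}.
\tag{4}
$$

Each core contains $N_0+1$ fermions, so we choose

$$
f=\psi(r_1)\psi(r_2)F(q\mathbf R),\qquad F(-\mathbf R)=(-1)^{N_0+1}F(\mathbf R),
\tag{5}
$$

with $F$ real. For $P=\psi(r_1)\psi(r_2)$ and $r_1,r_2\neq0$ we have

$$
PH_0P=-2\varepsilon P^2-\frac{\nabla\psi^2(r_1)\cdot\nabla\psi^2(r_2)}{4M}.
$$

After integration by parts, the derivatives of $F$ add $P^2(\nabla_{\mathbf R}F)^2/M_c$. The boundary terms at $r_j\to0$ vanish as $r_j\ln^2r_j$.

Now measure lengths in units of $1/q$ and define $D(R)=\pi^{-2}\int K_0^2(r)K_0^2(|\mathbf r+\mathbf R|)\,d^2r$. Integrating the cross term at fixed $\mathbf R$ gives $\nabla^2D$. The mean energy $W$ of the state $f$ is thus

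$$
\frac W\varepsilon=-2+\frac\mu M\left(\frac A2+\frac{2M}{M_c}B\right),\qquad
A=\frac{\int F^2\nabla^2D}{\int F^2D},\qquad
B=\frac{\int D(\nabla F)^2}{\int F^2D}.
\tag{6}
$$

The function $D$ is positive, bounded, and exponentially decaying. Up to a sign, $\nabla^2D$ is a convolution of two integrable gradients. It is therefore integrable, continuous for $R>0$, and has zero integral. Since it does not vanish identically, it is negative on some annulus. Let $h(R)\ge0$ be a smooth bump supported there.

*Odd $N_0$.* Take $F=1+th$. The numerator of $A/2+2B$ is $t\int h\nabla^2D+O(t^2)$, which is negative for small $t>0$. We then cut $F$ off at large $R$. Near the origin we let it rise from zero as $\ln(R/R_a)/\ln(R_b/R_a)$ for $R_a<R<R_b$. This adds at most $2\pi D(0)/\ln(R_b/R_a)$ to $\int D(\nabla F)^2$, and the other integrals change by amounts that vanish as $R_b\to0$. After smoothing we obtain an even $F$, supported in an annulus, with $A/2+2B<0$.

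*Even $N_0$.* Take $F=h(R)\cos\varphi$, where $\varphi$ is the polar angle of $\mathbf R$. Then $A<0$. Since $M/M_c<1/N_0$, the bracket in Eq. (6) is at most $A/4$ for $N_0\ge N_*\equiv8B/|A|$.

Both functions are chosen once and for all, and $\mu/M\ge1/2$. Hence there is an absolute constant $\eta>0$ such that

$$
W\le-(2+\eta)\varepsilon\qquad\text{if } N_0 \text{ is odd or } N_0\ge N_*.
\tag{7}
$$

In both cases $F$ vanishes unless the cores are a distance of order $1/q$ apart. We will therefore need no information about the short-range interaction between cores.

We now turn $f$ into an antisymmetric state of $2N_0+1$ heavy and two light atoms. Put $L=\sqrt{r_0/q}$, so that $qL=r_0/L=\sqrt x$. Let $\Phi_L$ be $\Phi$ smoothly cut off so that all atoms stay within $L/10$ of their center of mass. Let

$$
\Psi_L=\zeta\Psi+(1-\zeta)\Psi_{\rm as},
$$

where $\Psi_{\rm as}$ is the antisymmetrized form of Eq. (3) built with $\Phi_L$. The smooth symmetric function $\zeta$ equals one when all atoms are within $L/2$ of their center of mass, and vanishes when any of them is beyond $L$.

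Then $\Psi_L$ is exactly of the form (3) for $r\ge2L$. The truncations produce exponentially small errors in the Schrödinger equations. The exception is the possible higher partial wave, which contributes $O(\varepsilon x\ln^2x)$ to the energy.

When the shared atom is farther than $3L$ from both cores, the trial state is

$$
\Xi=\Phi_L(1)\,\Phi_L(2)\,f.
\tag{8}
$$

When it is within $3L$ of the first core, we use

$$
\Xi=\sqrt{N_0+1}\;\Psi_L(1+\text{atom})\,\Phi_L(2)\,G,
\tag{9}
$$

and likewise near the second core.

To define $G$, write $\psi(r_2)F(q\mathbf R)$ in terms of $\mathbf r_1$ and the vector $\mathbf S$ from the second core to the center of mass of the first group. Then replace $\mathbf r_1$ by $\vartheta(r_1)\mathbf r_1$, where $\vartheta$ rises smoothly from zero at $2L$ to one at $3L$. Equations (8) and (9) join smoothly. Wherever the shared atom can mix with the core atoms, $G$ depends only on $\mathbf S$, so Eq. (9) is antisymmetric within the group.

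We extend $\Xi$ to all assignments of particle labels with the fermionic signs. Different assignments occupy disjoint regions, because the groups are well separated. The parity of $F$ makes the extension consistent under exchange of the cores. Equation (9) has $N_0+1$ times fewer assignments than Eq. (8), which its prefactor compensates. The state satisfies the Bethe-Peierls conditions within each group and vanishes near contacts between different groups.

In the outer region the norm and the expectation value of $H-2\mathcal E$ are those of $f$ and $H_0$, up to the truncation errors. In the inner regions we use an identity valid for any local solution of $H\Psi_0=E_0\Psi_0$ and any real $G$:

$$
\operatorname{Re}\left[G\Psi_0^*(H-E_0)G\Psi_0\right]
=\sum_i\frac{|\Psi_0|^2(\nabla_iG)^2-\nabla_i\cdot(|\Psi_0|^2G\nabla_iG)}{2m_i}.
\tag{10}
$$

Here $E_0=2\mathcal E-\varepsilon$. We have $G=O(q)$ and $\nabla G=O(q^2)$ on an $\mathbf S$-area of order $q^{-2}$, and the masses conjugate to $\mathbf r_1$ and $\mathbf S$ are at least of order $\mu$.

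The volume terms are therefore of order $\varepsilon$ times the probability of $r_1<3L$, which gives $O(\varepsilon x\ln^2x)$. The divergence gives a surface term at $r_1=3L$ of order

$$
\frac{qL}{\mu}\,\psi^2(3L)=O(\varepsilon\sqrt x\ln^2x).
$$

The same estimates hold for the part of $W$ that comes from $r_1<3L$ or $r_2<3L$. The inner regions change the norm by $O(x\ln^2x)$. With Eq. (7), the variational principle gives

$$
\boxed{\,E_{(2N_0+1)+2}\le 2E_*-\varepsilon\left[\eta-O(\sqrt x\ln^2x)\right]\,}
\tag{11}
$$

if $N_0$ is odd or $N_0\ge N_*$. A sufficiently extended halo thus implies Eq. (2). No mean-field approximation has been used so far.

## 4 Beyond-Thomas-Fermi terms and determination of the halo size

We now look for halos at large $M/m$. In the Hartree-Fock description [3] the light atom occupies an orbital $\phi$, whose decay length we take as the unit of length. The heavy atoms move in the potential $-V/(2M)$, where $V=2M|g|\phi^2$ and $g<0$ is the coupling constant. In the lowest state they fill all bound orbitals.

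Write their density as $V/(4\pi)+\delta n$, the first term being the TF value. With $\nu=2\pi/(m|g|)$ and $\tilde Q=|g|\sqrt{mM/\pi}\,\phi$, the equation for $\phi$ and its normalization become

$$
(-\nabla^2+1-\tilde Q^2)\tilde Q=\frac{4\pi}{\nu}\,\delta n\,\tilde Q,\qquad
V=\nu\tilde Q^2,\qquad
\frac Mm=\frac{\nu^2}{4\pi}\int\tilde Q^2d^2\rho.
\tag{12}
$$

For $\delta n=0$ the solution is the Townes soliton $Q$, with $\int Q^2d^2\rho=2\pi C$ and $C=1.862$. This gives $M/m=C\nu^2/2$ and $N_c=C\nu/2$, as in Ref. [3].

The zero-energy $s$ wave of a heavy atom obeys $\chi''+\chi'/\rho+V\chi=0$. It is controlled by the phase

$$
\Theta=\int_0^\infty\sqrt V\,d\rho=I\sqrt\nu,\qquad I=\int_0^\infty Q\,d\rho,
\tag{13}
$$

which does not depend on the size of the cluster. By Sturm's oscillation theorem, new $s$ levels appear at an infinite sequence $\nu_n$. At these values the regular solution $\chi_n$ tends to a constant, which we set to one.

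Inside the cluster $\chi_n\propto(\rho\sqrt V)^{-1/2}\cos(\int_0^\rho\sqrt V-\pi/4)$. The edge lies at $\rho_e\simeq\frac12\ln\nu$, where $V\sim1$. There $V$ falls essentially as $e^{-2\rho}$, so $\chi_n\simeq J_0(\int_\rho^\infty\sqrt V)$. Matching the two forms gives

$$
\Theta_n\equiv I\sqrt{\nu_n}=\pi(n+\tfrac12)+o(1),\qquad
\chi_n^2\simeq\frac{2\rho_e}{\pi\rho\sqrt V}\cos^2\!\left(\int_0^\rho\!\sqrt V-\frac\pi4\right).
\tag{14}
$$

Now deepen the well by a smooth $\delta V$. By the Wronskian identity, the solution outside the well becomes $1-\beta\ln(\rho/\rho_e)$, with

$$
\beta=\int\delta V\chi_n^2\,\rho\,d\rho\simeq\frac{\rho_e}{\pi}\int\frac{\delta V}{\sqrt V}\,d\rho=\frac{2\rho_e}{\pi}(\Theta-\Theta_n).
$$

Matching to $K_0(q\rho)$ gives $\ln[1/(q\rho_e)]=1/\beta+O(1)$. For $0<\Theta-\Theta_n\lesssim1/\ln^2\nu$ we obtain

$$
\ln\frac1q\simeq\frac{\pi}{(\Theta-\Theta_n)\ln\nu}.
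\tag{15}
$$

For any fixed $p>0$, the halo is therefore larger than $\nu^{p+o(1)}$ in the window

$$
\frac{\pi}{2p\ln^2\nu}<\Theta-\Theta_n<\frac{\pi}{p\ln^2\nu}.
\tag{16}
$$

The window is only logarithmically narrow. This matters because shell effects can make the true phase jump as $M/m$ varies. We must check that all corrections to $\Theta$ are much smaller than $1/\ln^2\nu$, so that the window cannot be skipped.

Correlations beyond Hartree-Fock are governed by $m|g|=2\pi/\nu$. Their leading effect is to make $g$ depend logarithmically on the local momentum scale [3]. This scale varies by a power of $\nu$ across the cluster. Hence $\delta V/V=O(\nu^{-1}\ln\nu)$, and $\Theta$ shifts by $O(\nu^{-1/2}\ln\nu)$.

For the shell effects we linearize Eq. (12) with $\tilde Q=Q+\delta Q$:

$$
(-\nabla^2+1-3Q^2)\,\delta Q=\frac{4\pi}{\nu}Q\,\delta n.
$$

This operator is invertible apart from translations [8]. The shift of the phase at fixed $M/m$ therefore has the form

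$$
\delta\Theta=\nu^{-1/2}\int w\,\delta n\,d^2\rho,
\tag{17}
$$

with a bounded, decaying radial weight $w$ that does not depend on $\nu$.

The WKB number of bound orbitals with angular momentum $l$ is the integer part of $J(l)+1/2$, where

$$
J(l)=\frac1\pi\int\sqrt{\nu Q^2-l^2/\rho^2}\,d\rho=\sqrt\nu\;j(|l|/\sqrt\nu).
$$

The TF density corresponds to ignoring the rounding. The leading part of $\int w\,\delta n$ is thus a sum of $O(\sqrt\nu)$ rounding errors, each weighted by the orbit average of $w$. They can add up coherently only if $j$ is linear on an interval.

The function $j$ is analytic for $\lambda=|l|/\sqrt\nu>0$. As $\lambda\to0$, the inner and outer turning points give, respectively, the two terms in

$$
j'(\lambda)\simeq-\frac12-\frac1{2\ln(1/\lambda)}.
$$

So $j$ is not linear, and $j''$ has only isolated zeros of finite order. We remove neighborhoods of these zeros and of the end points, with widths equal to a small negative power of $\nu$, and bound their terms trivially. On the remaining intervals the curvature is bounded away from zero by a small negative power of $\nu$. Van der Corput's estimate [9] then bounds the sum by $O(\nu^{1/2-\sigma})$ for some $\sigma>0$. Reference [10] applies the same method to eigenvalue counting in a disk.

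Equation (17) now gives

$$
\delta\Theta=O(\nu^{-\sigma})\ll1/\ln^2\nu.
\tag{18}
$$

This estimate is self-consistent. The induced change of the potential, including any nonradial part, shifts the actions $J(l)$ by $O(\nu^{-\sigma})$. It therefore moves only $O(\nu^{1/2-\sigma})$ orbitals through zero energy. The halo predicted by Eq. (15) survives both kinds of correction.

## 5 Case $N+2$

Take $M/m$ in the window (16). The lowest state with one light atom has the shallow $s$ orbital filled, since otherwise adding a heavy atom would lower its energy. Removing this atom defines the core, with $N_0\simeq N_c\gg N_*$. This gives assumption (A).

For assumption (B) we need a bound on $r_0$. In units of $1/M$, the single-particle and collective excitation energies of the core are at least a fixed power of $1/\nu$, except close to level crossings. As $M/m$ traverses the window, $O(\sqrt\nu)$ other orbitals cross zero energy. None of them is an $s$ wave, so their energies are linear in the detuning, up to logarithms.

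We exclude a fraction $1/\nu$ of the window around each crossing. Almost all of the window remains, and there $r_0\le\nu^{p_0}$ with $p_0$ independent of $n$. Choosing $p>p_0$ makes $x\to0$ as $n\to\infty$, so Eq. (11) applies.

We arrive at our main result. **For every sufficiently large $n$, a cluster with two light fermions is bound throughout almost all of a window of mass ratios located at**

$$
\frac Mm\simeq\frac C2\left[\frac{\pi(n+1/2)}{I}\right]^4,\qquad\text{where}\qquad
2N_0+1\simeq C\left[\frac{\pi(n+1/2)}{I}\right]^2.
\tag{19}
$$

Since $M/m\propto\Theta^4$, the window has width of order $n^3/\ln^2n$. It covers a fraction of order $1/\ln^2n$ of the interval between consecutive thresholds. We have established binding there, but the full binding region may be wider.

The bound cluster contains $2N_0+1$ heavy atoms, unless a smaller $N+2$ cluster is bound at least as deeply. In either case its number of heavy atoms diverges with $n$. Indeed, at fixed $N$ the binding energy in units of $1/(ma^2)$ grows only as a power of $M/m$, whereas $|E_*|$ grows as $e^\nu$ up to powers [3].

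There is no conflict with the numerical solution in Ref. [6]. For a cluster of unit size the TF functional describes energies of order $N^2/M$, and the correction included there is of order $N/M$. Our bond relies on a single orbital with $\varepsilon\ll1/M$. Such an energy still decides binding, because the light-atom exchange that repels the cores is exponentially small at distances of order $1/q$.

The mechanism also applies to small clusters. The ground-state tetramer and pentamer both have zero angular momentum [2]. In the Hartree-Fock description the fourth heavy atom enters the second $s$ orbital, and the threshold is smooth [3]. As $M/m$ decreases toward this threshold near $5.14$, we have $q\to0$ while $r_0$ stays finite. The tetramer is a bosonic core with $N_0=3$, and Eq. (11) gives

$$
E_{7+2}<2E_{4+1}.
\tag{20}
$$

The $7+2$ state then lies more than $\varepsilon$ below the tetramer-pentamer threshold. It is bound more strongly than the last atom of the pentamer.

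To conclude that a two-light-atom cluster is bound here, we need assumption (A) for up to seven heavy atoms. That is, the $5+1$, $6+1$, and $7+1$ clusters must not appear before the pentamer. This is the expected order, but we know of no exact calculation that checks it.

## 6 Case $N_l>2$

One halo atom can also bind more than two bosonic cores. In the limit $x\to0$, their short-range interaction shifts the energies only by $O(\varepsilon/|\ln x|)$. A system of $k$ cores and one atom is then described by the generalization of Eq. (4), with a cross term $-\nabla_i\cdot\nabla_j/M$ for each pair.

Let $e_k$ be its ground-state energy measured from $k\mathcal E$. Multiply the ground state for $k-1$ cores by $\psi(r_k)$. The new cross terms average to zero because $\int\psi\nabla\psi\,d^2r=0$. The product is not symmetric in the cores, but this is harmless because the unrestricted ground state is nodeless and hence symmetric. Therefore

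$$
e_k\le e_{k-1}-\varepsilon.
\tag{21}
$$

Every breakup leaves the shared atom with fewer cores, so the $(kN_0+1)+k$ cluster is bound for each fixed $k$ sufficiently close to the halo threshold. Tetramer cores give the sequence $7+2$, $10+3$, $13+4,\dots$

Unlike Eq. (11), this argument assumes that no subsystem has a deeper state outside the description by cores and one atom. Given (A), such a state would itself contain a bound cluster with several light atoms.

## 7 Conclusion

Zero-range interspecies forces can bind two light fermions and arbitrarily many heavy fermions in two dimensions. The variational bound (11) reduces the question to the existence of an $s$-wave halo in the lowest cluster with one light atom. The large-$N$ expansion finds such halos in the windows (19). No value of $N$ or $M/m$ is therefore large enough to guarantee the absence of binding.

The predictions for $7+2$ and for $N_l>2$ rest on the additional assumptions stated in Secs. 5 and 6. We have not decided the $5+2$ case or determined what happens between the windows. We have also not addressed the absence of binding within the TF equations themselves, which at saturation is a two-eigenvalue case of the Lieb-Thirring conjecture [11]. Since Eq. (11) needs only one-light-atom input, a calculation of the pentamer halo and of the next few $N+1$ thresholds would settle the smallest example.

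## References

1. L. Pricoupenko and P. Pedri, Phys. Rev. A **82**, 033625 (2010).
2. R. Liu, C. Peng, and X. Cui, Phys. Rev. Lett. **129**, 073401 (2022).
3. J. Givois, A. Tononi, and D. S. Petrov, *Heavy-light N+1 clusters of two-dimensional fermions*, arXiv:2310.11330.
4. R. Y. Chiao, E. Garmire, and C. H. Townes, Phys. Rev. Lett. **13**, 479 (1964).
5. J. Givois, A. Tononi, and D. S. Petrov, SciPost Phys. **14**, 091 (2023).
6. J. Givois and D. S. Petrov, *Absence of binding of heavy fermions by two light atoms in two dimensions*, arXiv:2405.04035.
7. F. F. Bellotti, T. Frederico, M. T. Yamashita, D. V. Fedorov, A. S. Jensen, and N. T. Zinner, *Scaling and universality in two dimensions: three-body bound states with short-ranged interactions*, arXiv:1107.3017.
8. M. I. Weinstein, SIAM J. Math. Anal. **16**, 472 (1985); M. K. Kwong, Arch. Ration. Mech. Anal. **105**, 243 (1989).
9. S. W. Graham and G. Kolesnik, *Van der Corput's Method of Exponential Sums* (Cambridge University Press, 1991).
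10. Y. Colin de Verdière, *On the remainder in the Weyl formula for the Euclidean disk*, arXiv:1104.2233.
11. R. L. Frank, D. Gontier, and M. Lewin, Commun. Math. Phys. **384**, 1783 (2021).
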